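# Fragmentation of the condensate for a fluctuating number of independent random variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the largest summand in three related condensed systems of total size $L$: random allocation models with a fixed number of sites, tied-down renewal processes and free renewal processes. Its distribution function $F(k|L)$ was known for $k>L/2$. We determine it for all $1\le k\le L$, with vanishing relative error. For bounded $L/k$ we find the amplitude in every sector $L/(m+1)<k<L/m$ and the profile of every cusp. For renewal processes, $F$ is an elementary series when $1\ll L/k\ll(\ln k)^2$, under a mild regularity condition on the tail. Beyond this range it is an exponential modulated by a Jacobi theta function, whose oscillations disappear only when $L/k\gg(\ln k)^2$. The condensate no longer breaks into the fewest possible pieces once $L/k$ exceeds $\theta\log_2k$, where $\theta$ is the tail index.

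## 1 Introduction

A sum of independent heavy-tailed random variables, forced to take a large value $L$, does so through a single summand, the condensate. Throughout this work the summands are integers. Their common distribution $f(j)$ is positive for $j\ge1$ and satisfies

$$f(j)\approx \frac{c}{j^{\beta}},\qquad \beta=1+\theta,\quad \theta>0. \tag{1.1}$$

The symbol $\approx$ means that the ratio tends to one, and $\asymp$ that it stays between two positive constants.

Godrèche [1] studied the largest summand $X_{\max}$ in three situations. In the first, the number $n$ of summands is fixed, as in random allocation models and zero-range processes. In the other two, the summands are the intervals of a tied-down or free renewal process, and each interval carries a weight $w<1$. He obtained the distribution of $X_{\max}$ above $L/2$ and deduced his central result, the asymptotics of $L-\langle X_{\max}\rangle$. Below $L/2$ the condensate has to break into pieces. For fixed $n$ he treated the first two sectors by a heuristic argument, checked on one solvable example. For renewal processes he argued that this region has negligible weight.

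Our aim is to find

$$F(k|L)=\mathrm{Prob}(X_{\max}\le k\,|\,L)$$

for every $k$, up to a factor tending to one. The relevant variable is $u=L/k$, and there are three regimes.

1. For bounded $u$, the condensate breaks into finitely many fragments (Result 1).
2. For $1\ll u\ll(\ln k)^2$, the number of fragments diverges and $F$ is an explicit series (Result 2).
3. For $u\gtrsim(\ln k)^2$, $F$ is the contribution of the dominant pole of its generating function, multiplied by a theta function (Result 3).

Every sequence $(k,L)$ with $L\to\infty$ has a subsequence in one of these regimes, so together they cover the whole range of $k$.

The typical configuration, one condensate and a finite fluid, is well understood [2–4]. The longest interval has been studied in the different phases in [5], and the range $k>L/2$ also in [6]. The closest work on several fragments concerns sums of $n\to\infty$ variables with a cutoff. Kerriou and Mörters [7] proved a fewest-big-jumps principle when the excess is a fixed non-integer multiple of the cutoff. Chong and Borovkov [8] treated tail probabilities of censored sums, for $\theta>2$, across integer multiples as well. In both works the number of big jumps is essentially bounded. The same mechanism is known in queueing theory [9], and Result 1 is its local counterpart for the models of [1]. The Cramér exponent of a truncated heavy tail, which enters Result 3, was studied in [10]. The passage from several big jumps to collective behaviour is raised as a question, for sums with a cutoff, in [11]. Results 2 and 3 describe this passage for renewal processes and, to our knowledge, have no earlier counterpart.

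Section 2 sets up the formalism. Section 3 treats bounded $u$ for the three classes. Sections 4 and 5 treat $u\to\infty$ for tied-down processes, and section 6 transfers these results to free processes. The two longer proofs are in the appendices.

## 2 General formalism

The letters $C$ and $\epsilon$ denote positive constants, independent of $k$ and $L$, which may change from line to line. The weight $w\in(0,1)$ is fixed, and $v=w/(1-w)$.

### 2.1 Statistical weights

Let $f_k$ be the restriction of $f$ to $j\le k$. Give a weight $\alpha_n\ge0$ to configurations with $n$ summands, where $\sum_n n^p\alpha_n<\infty$ for all $p$. Then

$$F(k|L)=\frac{W(k,L)}{W(L,L)},\qquad W(k,L)=\sum_{n}\alpha_n f_k^{*n}(L). \tag{2.1}$$

For a fixed number of summands, only one $\alpha_n$ is nonzero. For renewal processes we take $f(0)=0$. The tied-down process has $\alpha_n=w^n$, and we then write $U$ for $W$ and $F^{\rm td}$ for $F$.

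The free process has in addition an unfinished interval $b\ge0$. It has weight $g(b)=\sum_{j>b}f(j)$ and counts in the maximum. Thus

$$F^{\rm f}(k|L)=\frac{U^{\rm f}(k,L)}{U^{\rm f}(L,L)},\qquad U^{\rm f}(k,L)=\sum_{b=0}^k g(b)\,U(k,L-b).$$

### 2.2 The fluid

Define constants $A_m$, and the mass $R_m$ of the fluid surrounding $m$ fragments, by

$$A_m=\sum_n\binom nm\alpha_n,\qquad \mathrm{Prob}(R_m=r)=\frac1{A_m}\sum_n\binom nm\alpha_n f^{*(n-m)}(r).$$

For fixed $n$ it is classical that $f^{*n}(r)\approx nf(r)$ [12]. One of the $n$ summands is at least $r/n$, so

$$f^{*n}(r)\le Cn^{1+\beta}r^{-\beta}\qquad(r\ge1). \tag{2.2}$$

Dominated convergence then gives

$$W(L,L)\approx A_1f(L),\qquad \mathrm{Prob}(R_m=r)\approx\frac{(m+1)A_{m+1}}{A_m}f(r). \tag{2.3}$$

### 2.3 From tied-down to free renewal processes

Let $\langle\cdot\rangle_k$ denote the tied-down average conditioned on $X_{\max}\le k$, and let $N$ be the number of intervals. The last interval $X_N$ equals $b$ with probability $wf(b)U(k,L-b)/U(k,L)$. Hence

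$$\frac{U^{\rm f}(k,L)}{U(k,L)}=1+\frac1w\Big\langle\frac{g(X_N)}{f(X_N)}\Big\rangle_k .$$

Now $g(b)/f(b)\approx b/\theta$, and $\langle X_N\rangle_k=L\langle1/N\rangle_k$ by exchangeability. Therefore, whenever $L\langle 1/N\rangle_k\to\infty$,

$$U^{\rm f}(k,L)\approx\frac{L}{w\theta}\Big\langle\frac1N\Big\rangle_kU(k,L)=\frac L{w\theta}\sum_{n\ge1}\frac{w^n}n f_k^{*n}(L). \tag{2.4}$$

This condition holds for bounded $u$. Indeed, a configuration of $\lceil u\rceil$ nearly equal intervals shows that $U\ge L^{-C}$, whereas the configurations with $N>\sqrt L$ weigh $O(w^{\sqrt L})$.

So for bounded $u$ the free process is asymptotically of the form (2.1), with $\alpha_n=w^n/n$. For the three classes,

$$A_m=\binom nm\ \ (\text{fixed }n),\qquad A_m=\frac{v^m}{1-w}\ \ (\text{tied-down}),\qquad A_m=\frac{v^m}m\ \ (\text{free}).$$

## 3 Fragmentation when $L/k$ is bounded

### 3.1 Sectors and cusps

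Let $Q_m(D)=\binom{D+m-1}{m-1}$ be the number of ways of writing $D$ as a sum of $m$ nonnegative integers, with $Q_m(D)=0$ for $D<0$. Let

$$J_M(u)=\int_{(0,1]^M}\delta\Big(\sum_i x_i-u\Big)\prod_{i=1}^M\frac{{\rm d}x_i}{x_i^{\beta}} .$$

The integral $J_{m+1}(u)$ is finite for $m<u<m+1$. At $u=m$, at most one $x_i$ is below $1/2$. If it equals $x$, the others occupy a volume of order $x^{m-1}$. So $J_{m+1}(m)$ is finite exactly when $\theta<m-1$.

**Result 1.** *Assume (1.1). Fix $m\ge1$ with $A_{m+1}>0$, and let $L\to\infty$.*

**(a) Sectors.** *If $u\to u_0\in(m,m+1)$, then*

$$F(k|L)\approx\frac{A_{m+1}}{A_1}\,u_0^{\beta}J_{m+1}(u_0)\Big(\frac c{k^\theta}\Big)^m. \tag{3.1}$$

**(b) Cusps.** *If $u\to m$, set $d=mk-L$ and $d_+=\max(d,0)$. Then*

$$F(k|L)\approx\frac{m^\beta}{A_1}\Big(\frac c{k^\beta}\Big)^{m-1}\Psi, \tag{3.2}$$

*where*

$$\Psi=\begin{cases}A_m\langle Q_m(d+R_m)\rangle, & \theta>m-1,\\[4pt] \dfrac{1}{(m-1)!}\Big[A_md_+^{m-1}+(m+1)A_{m+1}\,c\,\ln\dfrac k{1+|d|}\Big], & \theta=m-1,\\[8pt] \dfrac{A_md_+^{m-1}}{(m-1)!}+A_{m+1}\,c\,J_{m+1}(m)\,k^{m-1-\theta}, & \theta<m-1.\end{cases}$$

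For fixed $n$ this leaves only $u\to n$ and $u>n$. There $W=f_k^{*n}(L)$ vanishes if $L>nk$, and $W\approx f(k)^nQ_n(nk-L)$ otherwise.

### 3.2 Derivation

Fix $0<\eta\le1/4$, and let $J^\eta$ be the integral $J$ restricted to $\min_i x_i>\eta$. We first show that, if $u\to u_0\in[m,m+1)$,

$$W(k,L)=A_m\sum_{r\le\eta k}\mathrm{Prob}(R_m=r)f_k^{*m}(L-r)+\frac{A_{m+1}c^{m+1}}{k^{1+(m+1)\theta}}\big(J^\eta_{m+1}(u_0)+o(1)\big). \tag{3.3}$$

Let $r$ be the mass outside the $m$ largest summands, and $r'$ the mass outside the $m+1$ largest. There are three types of configurations.

1. *$r\le\eta k$.* Any $m$ summands at most $k$ with total $L-r$ all exceed $\eta k$, so they are the $m$ largest. These configurations give exactly the first term of (3.3).

2. *$r'>\eta k/2$.* At least $m+2$ of the $n$ summands are then at least $\eta k/(2n)$. Choose their labels, and use the constraint on the sum to eliminate one of them. The weight is at most
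$$C\sum_n\alpha_n n^{m+2}(n/k)^{\beta+(m+1)\theta}=O(k^{-1-(m+2)\theta}).$$

3. *$r>\eta k$ and $r'\le\eta k/2$.* The $m+1$ largest summands exceed $\eta k-r'\ge r'$, so they are identified without ambiguity. The weight is $A_{m+1}\sum_{r'\le\eta k/2}\mathrm{Prob}(R_{m+1}=r')S(r')$. Here $S(r')$ is the sum of $\prod_i f(j_i)$ over $\eta k-r'<j_1,\dots,j_{m+1}\le k$ with total $L-r'$. The Riemann sum $k^{1+(m+1)\theta}S(r')$ is uniformly bounded, and tends to $c^{m+1}J_{m+1}^\eta(u_0)$ for each $r'$. Dominated convergence gives the second term of (3.3).

For (a), choose $\eta<u_0-m$. The first term of (3.3) then vanishes and $J^\eta=J$. Dividing by $W(L,L)\approx A_1f(L)$ gives (3.1).

For (b), the $m$ summands in the first term lie within $(\eta+o(1))k$ of $k$. Hence

$$\frac{k^{m\beta}}{c^m}W={\rm e}^{O(\eta)+o(1)}A_m\Sigma+A_{m+1}c\,k^{m-1-\theta}\big(J_{m+1}^\eta(m)+o(1)\big), \tag{3.4}$$

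where $\Sigma=\sum_{r\le\eta k}\mathrm{Prob}(R_m=r)Q_m(d+r)$. Set $\Delta=1+|d|$, which is $o(k)$.

• If $\theta>m-1$, then (2.3) shows that the terms $r\ge2\Delta$ contribute at least $\Delta^{m-1-\theta}/C$ to $\langle Q_m(d+R_m)\rangle$. The terms $r>\eta k$ and the last term of (3.4) are $O(k^{m-1-\theta})$, hence negligible. Letting $\eta\to0$ gives the first form of $\Psi$.

• If $\theta\le m-1$, split $\Sigma$ at $r=K\Delta$, with $K$ large. Passing to a subsequence, we may assume that $d\to+\infty$ or that $d$ is bounded above. In the first case the part $r\le K\Delta$ is $\approx d^{m-1}/(m-1)!$, by dominated convergence. In the second it is $O(\Delta^{m-1-\theta})$, which is negligible compared with $\Psi$.

When $\theta=m-1$, (2.3) shows that the part $r>K\Delta$ equals
$$\frac{(m+1)A_{m+1}c}{A_m(m-1)!}\ln\frac k\Delta,$$
up to a relative error which vanishes as $k\to\infty$ and then $K\to\infty$. The last term of (3.4) is bounded, hence negligible.

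When $\theta<m-1$, the part $r>K\Delta$ is $O((\eta k)^{m-1-\theta})$, with a constant independent of $\eta$, and $J^\eta_{m+1}(m)\to J_{m+1}(m)$ as $\eta\to0$.

Letting $\eta\to0$ gives the other two forms of $\Psi$. ∎

### 3.3 The hierarchy of weights and the fluctuations of the condensate

Taking $k=\lfloor L/m\rfloor$ in (3.2), with $m\ge2$, gives

$$F(k|L)\approx\begin{cases}\dfrac{A_{m+1}}{A_1}m^{\beta+m\theta}c^mJ_{m+1}(m)\,L^{-m\theta}, & \theta<m-1,\\[8pt] \dfrac{(m+1)A_{m+1}}{(m-1)!\,A_1}m^{m^2}c^m\,L^{-m(m-1)}\ln L, & \theta=m-1,\\[8pt] \dfrac{A_m}{A_1}m^{m\beta}c^{m-1}\langle Q_m(d+R_m)\rangle\,L^{-(m-1)\beta}, & \theta>m-1.\end{cases} \tag{3.5}$$

For fixed $n$ and $m=2,3$, this proves the exponents predicted in [1]. At the boundary values $\theta=1$ and $\theta=2$, respectively, there is an additional logarithm. For instance, at $\theta=1$,

$$F(\lfloor L/2\rfloor|L)\approx8(n-1)(n-2)\,c^2L^{-2}\ln L .$$

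Now take $m=1$, and set $\nu=2A_2/A_1$. This equals $n-1$, $2v$ and $v$ in the three classes. Result 1 gives

$$F(L-\ell|L)\approx\mathrm{Prob}(R_1\ge\ell)\quad(\ell\ll L),\qquad F(L-\ell|L)\approx\frac{\nu c}{L^\theta}\int_{\ell/L}^{1/2}\frac{{\rm d}\lambda}{[\lambda(1-\lambda)]^{\beta}},$$

the second formula holding when $\ell/L$ has a limit in $(0,1/2)$. By monotonicity, $F(L-\ell|L)=o(L^{-\theta})$ for $\ell\ge L/2$, and $F(L-\ell|L)\le C\ell^{-\theta}$ throughout. Summing against $\ell^q-(\ell-1)^q$ yields, for any $q>0$,

$$\langle(L-X_{\max})^q\rangle\approx\begin{cases}\langle R_1^q\rangle, & q<\theta,\\ \nu c\ln L, & q=\theta,\\ \nu c\,L^{q-\theta}\displaystyle\int_0^{1/2}\lambda^{q-\beta}(1-\lambda)^{-\beta}{\rm d}\lambda, & q>\theta.\end{cases}$$

Since $\langle R_1\rangle=\nu\langle X\rangle$, the case $q=1$, $\theta\ne1$ recovers the six central formulas of [1].

## 4 Tied-down renewal processes when $1\ll L/k\ll(\ln k)^2$

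### 4.1 The distribution function

Set $\tau=\theta\ln k$. Call an interval *long* if it exceeds $k/60$, and *short* otherwise; the constant 60 is only a convenience. Short intervals are insensitive to the exponential tilts that we need:

$$\sum_{j\le k/60}f(j){\rm e}^{\lambda j}=1+O(k^{-\epsilon}),\qquad 0\le\lambda\le31\tau/k. \tag{4.1}$$

Indeed, ${\rm e}^{\lambda j}=1+O(\tau k^{-1/4})$ for $j\le k^{3/4}$, and the other terms add up to $O(k^{31\theta/60-3\theta/4})$.

The regularity of the tail is measured by

$$\omega_k=\max_{k/60<j\le k}\Big|\ln\frac{j^\beta f(j)}{k^\beta f(k)}\Big|,$$

which tends to zero by (1.1).

**Result 2.** *Assume (1.1), and let $u\to\infty$ with $u=o((\ln k)^2)$. Set $a=v\,{\rm e}^\beta kf(k)$. Then*

$$F^{\rm td}(k|L)={\rm e}^{O(u\omega_k)+o(1)}\,\frac{{\rm e}^{-\beta u}}{v\,k\,f(L)}\,\mathcal E,\qquad \mathcal E=\sum_{M>u}T_M,\qquad T_M=\frac{a^M(M-u)^{M-1}}{(M-1)!}. \tag{4.2}$$

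*If $u\omega_k\to0$, the first factor tends to one. Moreover, given $X_{\max}\le k$, the number $M$ of long intervals then has distribution $T_M/\mathcal E$, up to $o(1)$ in total variation.*

The condition $u\omega_k\to0$ holds in the whole regime as soon as $f(j)=cj^{-\beta}(1+O((\ln j)^{-2}))$. This includes both examples of [1], the tied-down random walk and the zeta distribution. The proof is in appendix A.

### 4.2 The number of fragments

With $y_M=M-u$, consecutive terms of the series satisfy

$$\frac{T_{M+1}}{T_M}=\frac{a\,(y_M+1)}M\Big(1+\frac1{y_M}\Big)^{M-1},\qquad a\asymp{\rm e}^{-\tau}. \tag{4.3}$$

Suppose that $u\omega_k\to0$ and $u/\tau\to\kappa<\infty$. Appendix A shows that only bounded values of $y_M$ matter. For these, the logarithm of (4.3), divided by $\tau$, equals

$$-1+(\kappa+o(1))\ln(1+1/y_M)+o(1).$$

So the terms grow by powers of $k$ while $y_M<y_*$, and decay by powers of $k$ afterwards, where $y_*=1/({\rm e}^{1/\kappa}-1)$, and $y_*=0$ if $\kappa=0$. If $u+y_*$ stays away from the integers, then with probability tending to one

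$$M=\Big\lceil u+\frac1{{\rm e}^{1/\kappa}-1}\Big\rceil. \tag{4.4}$$

The fewest intervals that can cover $L$ is $\lceil u\rceil$, and (4.4) gives this value for $\kappa=0$. For $\kappa>0$, the entropy gained by sharing the deficit $Mk-L$ can pay for additional fragments. For $\kappa>1/\ln2$, that is, for $u$ beyond $\theta\log_2k$, we have $y_*>1$ and the number of fragments is never minimal.

## 5 Tied-down renewal processes when $L/k\gtrsim(\ln k)^2$

The generating function of $U(k,L)$ is $1/(1-w\sum_{j\le k}f(j)z^j)$. Its dominant pole $z={\rm e}^s$, with $s>0$, defines a probability distribution

$$p(j)=wf(j){\rm e}^{sj}\quad(1\le j\le k),\qquad\sum_jp(j)=1.$$

Let $\mu$ be its mean and $p_*$ the probability that it gives to long intervals. Set $t=sk$ and $\bar k=\mu/p_*$. Appendix B shows that, as $k\to\infty$,

$$t\approx\theta\ln k,\qquad vkf(k)\frac{{\rm e}^t}t\to1,\qquad p_*\to1-w,\qquad k-\bar k\approx\frac kt. \tag{5.1}$$

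**Result 3.** *Assume (1.1) only. Let $L\to\infty$ with $u\ge\epsilon(\ln k)^2$ for some fixed $\epsilon>0$; $k$ may stay bounded. Then*

$$F^{\rm td}(k|L)\approx\frac{(1-w)^2}{w\,f(L)}\,\frac{{\rm e}^{-sL}}{\mu}\;\Theta, \tag{5.2}$$

*where*

$$\Theta=1+2\sum_{j\ge1}\exp\Big(-\frac{2\pi^2j^2u}{t^2}\Big)\cos\frac{2\pi jL}{\bar k}.$$

The proof is in appendix B. Its idea is that, under $p$, long intervals have size $k$ up to fluctuations of order $k/t$. After $u$ of them the accumulated fluctuation is $k\sqrt u/t$, and the period is forgotten only when this exceeds $k$.

**Remarks.**

1. The function $\Theta$ is the same for all distributions (1.1) and all $w<1$. It extends the superuniversality noted in [1] to the far tail of the condensate.

2. The dominant pole alone gives $\Theta=1$. This is correct for $u\gg(\ln k)^2$, that is, for $k\ll L/(\ln L)^2$, and the threshold is sharp. For $u\asymp(\ln k)^2$, $\Theta$ oscillates with an amplitude of order one. For $1\ll u\ll(\ln k)^2$ and $L$ the integer nearest to $M\bar k$, equations (B.1) and (B.2) show that $F^{\rm td}$ exceeds the pole contribution by a factor at least $(1+o(1))\,t/\sqrt{2\pi M}$, which diverges.

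## 6 Free renewal processes when $L/k\to\infty$

**Result 4.** *Assume (1.1). If $k\to\infty$ and $u\to\infty$, then*

$$F^{\rm f}(k|L)\approx\frac kL\,F^{\rm td}(k|L). \tag{6.1}$$

To prove this, take a fixed $w'=w{\rm e}^{\gamma}<1$, and mark with a prime the quantities computed with $w'$. Then $\langle{\rm e}^{\gamma N}\rangle_k=U'/U$. We claim that

$$\frac1u\ln\frac{U'}U\to\ln\frac{v'}v .$$

In the regime of Result 2, $a'/a=v'/v$, and both series are carried by $M=u(1+o(1))$, by (A.4). The error factor is ${\rm e}^{o(u)}$. In the regime of Result 3, $U={\rm e}^{-tu+O(1)}/k$, and $t-t'\to\ln(v'/v)$ by (5.1). The claim follows in both cases.

The limit is differentiable at $\gamma=0$, with derivative $1/(1-w)$. Chernoff's inequality then gives $N/u\to1/(1-w)$ in probability. Since $N\ge u$, bounded convergence yields $\langle1/N\rangle_k\approx(1-w)/u$.

For $k=L$, (2.3) gives $\langle1/N\rangle_L\to1-w$. Applying (2.4) to the numerator and to the denominator of $F^{\rm f}$ proves (6.1). ∎

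For fixed $k$, the renewal theorem [13] gives directly $U^{\rm f}(k,L)\approx\mu^{-1}{\rm e}^{-sL}\sum_{b\le k}g(b){\rm e}^{sb}$, while $U^{\rm f}(L,L)\approx g(L)/(1-w)$.

## 7 Conclusion

The table summarises the distribution of the longest interval in the condensed phase, for $k\to\infty$.

| Range of $u=L/k$ | Mechanism | $F^{\rm td}(k\vert L)$ | $F^{\rm f}/F^{\rm td}$ |
|---|---|---|---|
| $m<u<m+1$ | $m+1$ fragments | (3.1) | $1/(m+1)$ |
| $u\to m$ | $m$ or $m+1$ fragments | (3.2) | from (3.2) |
| $1\ll u\ll(\ln k)^2$ | additional fragments from $u\asymp\ln k$ on | (4.2) | $1/u$ |
| $u\asymp(\ln k)^2$ | damped oscillations | (5.2) | $1/u$ |
| $u\gg(\ln k)^2$ | dominant pole | (5.2), $\Theta=1$ | $1/u$ |

Two scales separate the single big jump from Cramér behaviour. At $k\asymp L/\ln L$ the number of fragments stops being minimal. At $k\asymp L/(\ln L)^2$ the trace of the cusps disappears.

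Two restrictions remain. The weight $w$ is fixed, so the limit $w\to1$ is not covered. In the regime of Result 2, assumption (1.1) alone gives the formula only up to a factor ${\rm e}^{o(u)}$, and the exact equivalent requires $u\omega_k\to0$.

## Appendix A. On equation (4.2)

Let $U_M$ be the part of $U(k,L)$ due to configurations with $M$ long intervals. It vanishes unless $M\le60u$, and $60u=o(\tau^2)$. All estimates below are uniform in this range. We write $\phi_M(y)=a^My^{M-1}/(M-1)!$, so that $T_M=\phi_M(y_M)$ for $M>u$. We set $T_M=0$ for $M\le u$.

**1. Short intervals.** Multiply the weight of each interval $j$ by ${\rm e}^{\beta j/k}$. This multiplies $U$ by ${\rm e}^{\beta u}$. Let

$$\sigma(z)=w\sum_{j\le k/60}f(j){\rm e}^{\beta j/k}z^j ,$$

so that $\sigma(1)=w+O(k^{-\epsilon})$ by (4.1). The short intervals form $M+1$ runs, possibly empty. Hence

$$U_M={\rm e}^{-\beta u}\frac{w^M}{(1-\sigma(1))^{M+1}}\big\langle b_M(L-G_M)\big\rangle .$$

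Here $b_M$ is the $M$-fold convolution of $f(j){\rm e}^{\beta j/k}$ restricted to long intervals, and $G_M$ has generating function $[(1-\sigma(1))/(1-\sigma(z))]^{M+1}$. Put $r=G_M/k$. Then

$$\langle{\rm e}^{30\tau r}\rangle\le2,\qquad\mathrm{Prob}(G_M=j)\le CM^{1+\beta}j^{-\beta}\quad(M,j\ge1). \tag{A.1}$$

The first bound follows from (4.1). The second follows from the argument for (2.2), since the number of short intervals in $G_M$ is a sum of $M+1$ geometric variables.

The term $M=0$ is negligible, because $\mathrm{Prob}(G_0=L)\le2{\rm e}^{-30\tau u}$, whereas $\mathcal E\ge T_{\lceil u\rceil+1}\ge{\rm e}^{-2\tau u}$.

**2. Long intervals.** Write them as $k-x_i$, with $\sum_ix_i=D$. Then

$$b_M(Mk-D)={\rm e}^{O(u\omega_k)}\big({\rm e}^\beta f(k)\big)^MQ_M(D)\,\Xi .$$

The factor $\Xi$ is the average of $\prod_iH(x_i/k)$ over the $Q_M(D)$ choices of $(x_i)$. The function $H(x)$ equals $[(1-x){\rm e}^x]^{-\beta}$ for $x<59/60$, where it lies between $1$ and $1+Cx^2$, and it vanishes elsewhere.

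From $\sum_xx(x-1)z^x=2z^2/(1-z)^3$ we obtain

$$\Big\langle\prod_{i=1}^jx_i(x_i-1)\Big\rangle=\frac{2^j}{Q_M(D)}\binom{D+M-1}{M+2j-1}\le\Big(\frac{2D^2}{M^2}\Big)^j .$$

Let $y=D/k$. Using $x^2\le2x(x-1)+1$ and expanding the product bounds $\Xi$ from above. Markov's inequality for the events $x_i\ge k/2$ bounds it from below. The outcome is

$$1-16y^2/M\le\Xi\le(1+o(1))\,{\rm e}^{C_0y^2/M},$$

for some constant $C_0$. Also, $(M-1)!\,k^{1-M}Q_M(D)$ lies between $y^{M-1}$ and $(y+M/k)^{M-1}$.

In $U_M$ we have $y=y_M+r$. Therefore

$$U_M={\rm e}^{O(u\omega_k)+o(1)}\frac{{\rm e}^{-\beta u}}{(1-w)k}V_M, \tag{A.2}$$

with

$$\big\langle\phi_M(y)(1-16y^2/M)_+;\,y\ge0\big\rangle\le V_M\le\big\langle\phi_M(y+M/k)\,{\rm e}^{C_0y^2/M};\,0\le y\le M\big\rangle. \tag{A.3}$$

**3. The series, and the lower bound.** Define

$$T^*_M=T_M{\rm e}^{2C_0y_M^2/M},\qquad\mathcal E^*=\sum_M T_M^*,\qquad M_1=\lceil u/(1-2/\tau)\rceil .$$

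For $M\ge M_1$ we have $y_M\ge2M/\tau$, so (4.3) gives $T^*_{M+1}/T^*_M\le Ca\,{\rm e}^{\tau/2}\to0$. For $u<M\le M_1$ we have $y_M\le1+3u/\tau$, so $y_M^2/M\to0$. It is here that $u=o(\tau^2)$ is essential. Hence

$$\mathcal E^*\approx\mathcal E\approx\sum_{u<M\le M_1}T_M. \tag{A.4}$$

By (A.1), $\mathrm{Prob}(r\le1/4)\to1$. So (A.3) gives

$$V_M\ge(1-o(1))T_M\qquad(u<M\le M_1). \tag{A.5}$$

**4. Upper bound for $r>1/4$.** Let $i=\lceil r\rceil+2$, so that $i\le13r$. For $0\le y\le M$ we have $y_{M+i}\ge y+2$, and $M+i\le\tau^2$ because $r\le u$. Therefore

$$\phi_M(y+M/k)\le\Big(\frac{M+i}a\Big)^iT_{M+i},\qquad\frac{y^2}M\le\frac{y_{M+i}^2}{M+i}+i .$$

The quantity averaged on the right of (A.3) is thus at most ${\rm e}^{2\tau i}\mathcal E^*\le{\rm e}^{26\tau r}\mathcal E^*$. By (A.1), the event $r>1/4$ contributes at most $2{\rm e}^{-\tau}\mathcal E^*$ to $V_M$. Summed over $M$, this is $o(\mathcal E^*)$.

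**5. Upper bound for $r\le1/4$.** Only $y_M\ge-1/4$ contributes, so $M\to\infty$. Also ${\rm e}^{C_0y^2/M}\le(1+o(1))\,{\rm e}^{2C_0y_M^2/M}$.

Put $y^+=\max(y_M,0)$ and $r_0=k^{-\theta/(2\beta)}$, which exceeds $M/k$. For $r_0<r\le1/4$ we use the local bound in (A.1), over at most $k$ values of $G_M$. The logarithm of $r^{-\beta}\phi_M(y^++M/k+r)$ is convex in $\ln r$, so its maximum on $[r_0,1/4]$ is at an end point. Since $M^{1+\beta}k^{-\theta}r_0^{-\beta}\to0$, we get

$$\big\langle\phi_M(y^++M/k+r);\,r\le\tfrac14\big\rangle\le(1+o(1))\,\phi_M(y^++2r_0)+CM^{1+\beta}k^{-\theta}\phi_M(y^++\tfrac13).$$

We compare each term with $T_M$ or $T_{M+1}$, using $y_{M+1}\ge y^++3/4$.

- *First term, $y_M\ge\sqrt{r_0}$.* Here $\phi_M(y^++2r_0)\le(1+2\sqrt{r_0})^MT_M=(1+o(1))T_M$.
- *First term, $y_M<\sqrt{r_0}$.* Its ratio to $T_{M+1}$ is at most $CMa^{-1}(4\sqrt{r_0})^{M-1}$. This tends to zero because $M\to\infty$.
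- *Second term, $y_M\ge M/\tau$.* It is at most $CM^{1+\beta}k^{-\theta}{\rm e}^{\tau/3}T_M=o(T_M)$.
- *Second term, $y_M<M/\tau$.* Its ratio to $T_{M+1}$ is at most
$$CM^{2+\beta}\Big(\frac{y^++1/3}{y^++3/4}\Big)^{M-1}\le CM^{2+\beta}{\rm e}^{-\epsilon\min(M,\tau)}.$$
This tends to zero because $\min(M,\tau)\ge\sqrt M$.

Finally, $y_M^2/M\le y_{M+1}^2/(M+1)+1$. So the event $r\le1/4$ contributes at most $(1+o(1))T^*_M+o(T^*_{M+1})$ to $V_M$.

Steps 4 and 5 give $\sum_MV_M\le(1+o(1))\mathcal E^*$. With (A.4) and (A.5), this implies $\sum_M|V_M-T_M|=o(\mathcal E)$. Substituting in (A.2) and dividing by $U(L,L)\approx wf(L)/(1-w)^2$ proves both statements of Result 2. ∎

## Appendix B. On equation (5.2)

The sequence ${\rm e}^{sL}U(k,L)$ is the renewal sequence of the distribution $p$. For fixed $k$ it tends to $1/\mu$ [13], while $\Theta\to1$. We may therefore assume $k\to\infty$.

**1. The pole.** Let $\lambda=\gamma\tau/k$, with $\gamma$ in a compact subset of $(0,\infty)$. By (1.1),

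$$\sum_{k/60<j\le k}f(j){\rm e}^{\lambda j}\approx f(k){\rm e}^{\lambda k}/\lambda .$$

This tends to $0$ for $\gamma<1$ and to $\infty$ for $\gamma>1$. Together with (4.1), it gives the first three relations of (5.1).

**2. Cycles.** Under $p$, a cycle consists of a run of short intervals, of total length $G$, followed by a long interval $k-\xi$. The variables $G$ and $\xi$ are independent. The length $Y=G+k-\xi$ of a cycle has mean $\mu/p_*=\bar k$.

By (4.1) and step 1, uniformly for $|\gamma|\le1/2$,

$$\langle{\rm e}^{\gamma sG}\rangle\to1,\qquad\langle{\rm e}^{\gamma s\xi}\rangle\to\frac1{1-\gamma}.$$

So $s(k-Y)$ converges, with all its moments, to an exponential variable of mean one. This gives the last relation of (5.1). It also gives $s^2\,\mathrm{Var}\,Y\to1$, and $\langle{\rm e}^{\gamma s(\bar k-Y)}\rangle\le{\rm e}^{C\gamma^2}$ for $|\gamma|\le1/4$.

A configuration is made of $M$ cycles and a final run. Hence

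$${\rm e}^{sL}U(k,L)=\frac1{p_*}\sum_{M\le60u}\mathrm{Prob}(S_M=L),\qquad S_M=Y_1+\dots+Y_M+G, \tag{B.1}$$

where all the terms of $S_M$ are independent.

**3. Local limit theorem.** Put $\zeta_M=s(L-M\bar k)/\sqrt M$. We claim that, uniformly in $L$,

$$\mathrm{Prob}(S_M=L)=\frac s{\sqrt{2\pi M}}\big({\rm e}^{-\zeta_M^2/2}+o(1)\big)\qquad(k,M\to\infty), \tag{B.2}$$

$$\mathrm{Prob}(S_M=L)\le\frac{Cs}{\sqrt M}\,{\rm e}^{-|\zeta_M|/4}\qquad(M\ge2). \tag{B.3}$$

Tilt the law of $\xi$ by ${\rm e}^{\gamma s\xi}$, with $|\gamma|\le1/4$, and let $\chi(q)$ be the resulting characteristic function of $s\xi$. The following hold uniformly in $\gamma$, for large $k$ and some $q_0>0$.

- For $|q|\le q_0$, $|\chi(q)|\le{\rm e}^{-\epsilon q^2}$. The variance is bounded below and the third moment is bounded above.
- For $q_0\le|q|\le\pi/s$, $|\chi(q)|\le1-\epsilon$. The tilted law is within $o(1)$, in total variation, of the geometric law of ratio ${\rm e}^{-(1-\gamma)s}$, whose corresponding modulus is at most $(1+\epsilon q^2)^{-1/2}$.
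- $\int_{|q|\le\pi/s}|\chi|^2\,{\rm d}q\le C$. This follows from Parseval's identity, since all point probabilities are at most $Cs$.

So $\int_{|q|\le\pi/s}|\chi|^M{\rm d}q\le C/\sqrt M$ for $M\ge2$. The range $|q|>K/\sqrt M$ contributes a fraction of this bound which vanishes as $M\to\infty$ and then $K\to\infty$. Under the tilt ${\rm e}^{-\gamma sS_M}$, the characteristic function of $sS_M$ has modulus at most $|\chi|^M$.

For $\gamma=0$, Fourier inversion and Lyapunov's central limit theorem give (B.2). For general $\gamma$, inversion bounds all tilted point probabilities by $Cs/\sqrt M$. Undoing the tilt gives

$$\mathrm{Prob}(S_M=L)\le\frac{Cs}{\sqrt M}\,{\rm e}^{\gamma\sqrt M\zeta_M+CM\gamma^2}.$$

The choice $\gamma=-\mathrm{sign}(\zeta_M)/(4\sqrt M)$ yields (B.3).

**4. Summation over $M$.** Let $M_0=L/\bar k$ and $h=t/\sqrt u$. By assumption $h$ is bounded. Note that $s/\sqrt u=h/k$. We split the sum in (B.1) into four ranges, with $K$ a large constant.

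- For $M=0,1$, the runs must cover at least $L-k$. This has probability $O({\rm e}^{-t(u-1)/2})=o(1/k)$.
- For $2\le M<u/2$, we have $|\zeta_M|\ge t\sqrt u/2$. By (B.3) these terms add up to $o(1/k)$.
- For $u/2\le M\le60u$, we have $|\zeta_M|\ge h|M-M_0|/8$. By (B.3), the terms with $h|M-M_0|>K$ add up to at most $C{\rm e}^{-K/32}/k$.
- The remaining terms number $O(K/h)$. They have $M\approx u$ and $\zeta_M=h(M_0-M)+o(1)$, so (B.2) applies.

Letting $k\to\infty$ and then $K\to\infty$, we obtain

$$k\sum_M\mathrm{Prob}(S_M=L)=\frac h{\sqrt{2\pi}}\sum_{M\in\mathbb Z}{\rm e}^{-h^2(M-M_0)^2/2}+o(1)=\Theta+o(1).$$

The last step is Poisson summation. The Gaussian sum shows that $\Theta$ is bounded away from zero for bounded $h$. Since $p_*k\approx\mu$, (B.1) gives $U(k,L)\approx{\rm e}^{-sL}\Theta/\mu$. Dividing by $U(L,L)$ proves (5.2). ∎
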